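\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\bt}{\mathbf t}
\newcommand{\Tq}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proofstep}[2]{\par\smallskip\noindent Step~#1. \emph{#2}\ }
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dv}{div}
\title[Torque and rigidity of free boundary minimal surfaces]
{Torque and rigidity of free boundary minimal surfaces with junctions in the unit ball}
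\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a version of Nitsche's theorem for disk-type free boundary minimal
$T$-surfaces and $Y$-surfaces in $\B^n$ that needs neither conformal matching
nor any bound on the faces. Such a surface is the flat cone as soon as its
junction curves satisfy an explicit chord-arc inequality in the
Beltrami--Klein metric. It follows that the areas of nonflat disk-type surfaces
are bounded away from the area of the cone.

The proof replaces the Hopf differential by a potential for the torque. For
smooth free boundary minimal surfaces of arbitrary topology and codimension,
the same idea gives the inequality
\[
 \int_\Sigma|X^\perp|^2\,dA\leq\frac12\|\Tq\|^2,
\]
where $\|\Tq\|$ is the Hodge norm of the torque. The constant is sharp, and
equality holds only for the equatorial disk. The theorems of Nitsche and of
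Fraser and Schoen on minimal disks in the Euclidean ball are the simply
connected case.
\end{abstract}
\maketitle

\section{Introduction}
The only free boundary minimal disks in the unit ball $\B^n$ are the
equatorial ones. This is due to Nitsche~\cite{Nitsche} for $n=3$ and to Fraser
and Schoen~\cite{FS} for all $n$. Soap films have two further local
models~\cite{Taylor}. The $Y$-cone $YC$ consists of three half-disks meeting at
$120^\circ$ along a diameter. The $T$-cone $TC$ consists of six sectors of
angle
\[
 \vartheta=\arccos(-1/3)
\]
meeting in threes along four radii. It is natural to ask whether these cones
are also determined by their topological type.

Matinpour~\cite{MatY,MatT} proved that they are, provided that the surface is
a conformal image of the flat cone. This is a real restriction. Each face can
be uniformized separately, but the resulting parametrizations of a junction
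need not agree, and then the holomorphic differentials of the faces cannot be
added. Without this matching, \cite{MatT} obtains rigidity of $TC$ when two
opposite faces are planar or satisfy related curvature identities, when the
area or the Morse index is least, and when all faces are $C^2$ close to the
cone.

We give an argument that uses no holomorphic differential. It works in the
class of Definition~\ref{def:surface}, whose faces are immersed disks of class
$C^{1,\alpha}$ up to their edges and vertices. This class contains the
disk-type surfaces of~\cite{MatT}.

\subsection{Rigidity without conformal matching}
Let $d_K$ be the distance of the Beltrami--Klein metric on $\B^n$, so that
\[
 \cosh d_K(x,y)=\frac{1-\ip xy}{\sqrt{(1-|x|^2)(1-|y|^2)}}.
\]
The boundary of a face $S$ consists of an outer arc on the sphere and a
\emph{junction path} $\gamma_S$. On a $T$-surface this path is the union of
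two junctions. Write $X$ for the position vector, $X^\perp$ for its normal
part, and $g$ for the induced metric. Off the outer arc we also use the metric
\begin{equation}\label{eq:ghat}
 \hat g=\lambda^2g,\qquad \lambda=\frac{\sqrt{1-|X^\perp|^2}}{1-|X|^2},
\end{equation}
and its distance function $\hat d_S$.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a disk-type free boundary minimal $T$-surface or $Y$-surface
in $\overline{\B^n}$, $n\geq3$. Suppose that for every face $S$, each compact
subarc $c\subset\gamma_S$, with endpoints $x$ and $y$, satisfies at least one
of the following inequalities.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,itemsep=4pt]
 \item $\displaystyle\int_c\frac{|X\wedge dX|}{1-|X|^2}\leq2\,d_K(X(x),X(y))$.
 \item $\operatorname{Length}_{\hat g}(c)\leq2\,\hat d_S(x,y)$.
\end{enumerate}
Then $\Sigma$ is $TC$ or $YC$ up to an orthogonal transformation, and every
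face is covered once.
\end{theorem}

Condition (i) involves only the junction curves and their first derivatives.
Its left side vanishes on radial segments. It places no bound on the curvature
of the junctions, and it assumes nothing about the area, curvature, conformal
structure or embeddedness of the faces. Condition (ii) describes what a nonflat
example would have to look like. One of its faces would contain a pocket,
bounded by a junction arc more than twice as long as the way across.

Here are some cases in which (i) is easily checked.

\begin{corollary}\label{cor:explicit}
The conclusion of Theorem~\ref{thm:main} holds under any one of the following
conditions.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
 \item For each junction path there are $\theta,\psi\in[0,\pi/2)$ with
       $\tan\psi\leq2\cos(\theta+\psi)$ such that the tangent vectors of the
       path make angles at most $\theta$ with a fixed vector, and its tangent
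       lines pass within distance $\sin\psi$ of the origin.
 \item $\Sigma$ is a $Y$-surface, and the tangent vectors of its junction make
       angles at most $\pi/10$ with a fixed vector.
 \item $\Sigma$ is a $T$-surface, and the outgoing tangent vectors of the
       $i$th junction make angles at most $\pi/20$ with $v_i$, where
       $v_1,\ldots,v_4$ are unit vectors with $\ip{v_i}{v_j}=-1/3$ for
       $i\ne j$.
\end{enumerate}
\end{corollary}

Part (c) contains the local rigidity theorem \cite[Theorem~1.6]{MatT}, which
assumes that all six faces are within $1/10$ of the cone in $C^2$.

\subsection{An area gap}
The next result assumes nothing about the shape of the junctions.

\begin{theorem}\label{thm:gap}
For each $n\geq3$ there is $\varepsilon>0$ with the following property. A
disk-type free boundary minimal $T$-surface in $\overline{\B^n}$ of area less
than $3\vartheta+\varepsilon$ is an orthogonal image of $TC$. A disk-type free
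boundary minimal $Y$-surface of area less than $3\pi/2+\varepsilon$ is an
orthogonal image of $YC$.
\end{theorem}

In particular, the cones are isolated modulo rotations in the varifold
topology. For disk-type surfaces, Corollary~\ref{cor:explicit} and
Theorem~\ref{thm:gap} supply the $C^1$, varifold and area-excess rigidity that
the last remark of~\cite{MatT} lists as not obtained there.

\subsection{Smooth surfaces of arbitrary topology}
Let $X:\Sigma\to\overline{\B^n}$ be a free boundary minimal immersion of a
smooth compact connected surface, with outward conormal $\eta$. The torque
across a closed curve or a properly embedded arc $c$, with unit conormal $\nu$,
is the bivector $\int_cX\wedge\nu\,ds$. It depends only on the cohomology class
dual to $c$, and defines the linear map
\begin{equation}\label{eq:torque}
 \Tq:H^1(\Sigma;\R)\longrightarrow\Lambda^2\R^n,\qquad
 \Tq(\zeta)=\int_\Sigma X\wedge dX(\zeta^\sharp)\,dA.
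\end{equation}
Identify $H^1(\Sigma;\R)$ with the space $\mathscr H$ of closed and coclosed
one-forms with $\zeta(\eta)=0$. Put $\|\Tq\|^2=\sum_k|\Tq(\zeta_k)|^2$, where
$(\zeta_k)$ is an $L^2$-orthonormal basis of $\mathscr H$.

\begin{theorem}\label{thm:smooth}
Every smooth compact connected free boundary minimal surface immersed in
$\overline{\B^n}$ satisfies
\begin{equation}\label{eq:smooth}
 \int_\Sigma|X^\perp|^2\,dA\leq\frac12\|\Tq\|^2.
\end{equation}
Equality holds if and only if $\Sigma$ is an equatorial disk, and the constant
$1/2$ cannot be lowered. In particular, $\Sigma$ is an equatorial disk if and
only if its torque vanishes. If $\Sigma$ is orientable and has connected
boundary, it is an equatorial disk as soon as $\operatorname{rank}\Tq\leq1$.
\end{theorem}

Thus the disk topology in the theorems of Nitsche and of Fraser and Schoen is
needed only to make the torque vanish.

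\subsection{Method and scope}
On each face the torque has a potential $U$ that vanishes on the outer arc. It
satisfies $\Delta U=-2N$, where $N$ is the unit tangent bivector, while
$\rho=(1-|X|^2)/2$ satisfies $\Delta\rho=-2$. Comparing these two equations
proves Theorem~\ref{thm:smooth}. For Theorem~\ref{thm:main} we show that
\[
 F=\frac{|U|^2-\rho^2}{2\rho}\qquad\text{satisfies}\qquad
 \Delta F\geq4\lambda|\nabla F|.
\]
The total flux of $F$ through the junctions is a boundary integral of
$F\,d\Theta$ for an explicit function $\Theta$. A Lipschitz extension of
$\Theta$ turns it into a Jacobian, which the differential inequality absorbs.

Conservation of torque is classical; see \cite{KKS}, and \cite{FGM} for the
free boundary setting. One component of $U$ is the stream function used by
Parise and Zhu~\cite{PZ} to prove uniqueness of the critical catenoid. For
radial graphs in $\B^3$, the same conservation law underlies the
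divergence-free tensor in the independent proof of Chodosh and
Gianocca~\cite{CG}. The formula for $\Delta F$ is a vector form of Picone's
identity.

We do not settle the unrestricted classification of disk-type $T$-surfaces and
$Y$-surfaces. Theorem~\ref{thm:main} reduces it to the exclusion of pockets,
and Remark~\ref{rem:catenoid} explains why the present argument stops there.
The number $\varepsilon$ in Theorem~\ref{thm:gap} comes from compactness and is
not explicit.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the class of surfaces. Section~\ref{sec:torque}
introduces the torque form and proves Theorem~\ref{thm:smooth}.
Sections~\ref{sec:potential} and~\ref{sec:rigidity} prove
Theorem~\ref{thm:main}, and Sections~\ref{sec:explicit} and~\ref{sec:gap}
contain its two applications.

\section{Preliminaries}\label{sec:prelim}
The ball $\B^n$ is open. We give $\Lambda^2\R^n$ the inner product for which
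$|a\wedge b|^2=|a|^2|b|^2-\ip ab^2$, and we identify tangent vectors with their
images under $dX$. Area is counted on the abstract faces.

\subsection{Disk-type surfaces}
Let $0<\alpha<1$. A \emph{face} is a $C^{1,\alpha}$ immersion
$X:S\to\overline{\B^n}$ of a closed disk with corners, each corner being
modeled on a quadrant. It has rank two on all of $S$, and is smooth and minimal
in the interior. We require that $\sigma_S=X^{-1}(\Sph^{n-1})$ be a closed
boundary arc between two consecutive corners, and that the outward unit
conormal along it be $\eta=X$. The junction path is
$\gamma_S=\partial S\setminus\sigma_S$, and its outward unit conormal is
denoted by $\tau_S$.

\begin{definition}\label{def:surface}
A disk-type free boundary minimal $Y$-surface consists of three faces, each
with two corners, whose junction paths are identified with one regular curve
$I$.

A disk-type free boundary minimal $T$-surface consists of six faces $S_{ij}$,
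$1\leq i<j\leq4$, each with three corners, and four regular curves
$I_1,\ldots,I_4$ running from a point $p\in\B^n$ to the sphere. The junction
path of $S_{ij}$ is identified with $I_i\cup I_j$. The outgoing unit tangents
of the four curves at $p$ have pairwise inner products $-1/3$.

In both cases the face maps agree under the identifications, and along each
junction the three incident faces satisfy
\begin{equation}\label{eq:balance}
 \sum_S\tau_S=0.
\end{equation}
\end{definition}

We write $\bt$ for a unit tangent of a junction, and set
\[
 \rho=\tfrac12(1-|X|^2),\qquad \xi=|X^\perp|.
\]
On a minimal surface,
\begin{equation}\label{eq:rho}
 \nabla\rho=-X^\top,\qquad\Delta\rho=-2,\qquad 2\rho+|\nabla\rho|^2=1-\xi^2.
\end{equation}
On an outer arc we have $\rho=\xi=0$ and $\partial_\eta\rho=-1$.

\begin{lemma}\label{lem:integrable}
The function $\ip X{\tau_S}/\rho$ is integrable on $\gamma_S$.
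\end{lemma}
\begin{proof}
By \eqref{eq:balance}, the three tangent planes at a junction point intersect
exactly in $\R\bt$. At an endpoint $q\in\Sph^{n-1}$ each of them contains $q$,
so $q=\pm\bt$ and $\ip q{\tau_S}=0$. If $s$ is arclength from $q$, then
$|\ip X{\tau_S}|\leq Cs^\alpha$ and $\rho\geq s/2$ for small $s$.
\end{proof}

\subsection{Two metrics}
The Beltrami--Klein metric has curvature $-1$, and its geodesics are the
straight chords of the ball. Its norm at $x$ is given by
\begin{equation}\label{eq:klein}
 |v|_K^2=\frac{(1-|x|^2)|v|^2+\ip xv^2}{(1-|x|^2)^2}
        =\frac{|v|^2-|x\wedge v|^2}{(1-|x|^2)^2}.
\end{equation}

\begin{lemma}\label{lem:metrics}
If a subarc $c\subset\gamma_S$ with endpoints $x,y$ satisfies \textup{(i)} or
\textup{(ii)} of Theorem~\ref{thm:main}, then
\begin{equation}\label{eq:condition}
 \left|\int_c\frac{\ip X{\tau_S}}{1-|X|^2}\,ds\right|\leq2\,\hat d_S(x,y).
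\end{equation}
\end{lemma}
\begin{proof}
For a unit tangent vector $v$ of $S$, \eqref{eq:rho} gives
$1-|X|^2+\ip Xv^2\leq1-\xi^2$. Hence $|v|_K\leq\lambda$, and
$d_K(X(x),X(y))\leq\hat d_S(x,y)$. Since $\tau_S\perp\bt$, we have
$|\ip X{\tau_S}|\leq|X\wedge\bt|$. This treats (i). For (ii), use
$|\ip X{\tau_S}|\leq\sqrt{1-\xi^2}$.
\end{proof}

\subsection{Planar faces}
The following is the argument of \cite[Lemma~4.3]{MatT}, adapted to our class.

\begin{lemma}\label{lem:planar}
If every face of $\Sigma$ lies in a linear two-plane, then $\Sigma$ is an
orthogonal image of $TC$ or $YC$, and every face is covered once.
\end{lemma}
\begin{proof}
Each junction is a regular curve in the line common to its three planes. In
the $Y$ case it is therefore a diameter. In the $T$ case $p$ lies on distinct
lines through the origin, so $p=0$ and the junctions are radii in tetrahedral
directions.

Put $\vartheta_0=\pi$ in the first case and $\vartheta_0=\vartheta$ in the
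second. A face is a flat disk with straight junction edges and two right outer
corners, and its outer arc has geodesic curvature one. By Gauss--Bonnet this
arc has length $\vartheta_0$. So $X$ maps $\partial S$ homeomorphically onto
the boundary of a sector of angle $\vartheta_0$. For a planar immersion, the
number of preimages of a point off the boundary curve is the absolute value of
its winding number. Since $X$ is also open on the interior of $S$, it is a
bijection onto the sector. In the $Y$ case, \eqref{eq:balance} fixes the angles
between the three half-disks.
\end{proof}

\section{The torque form and smooth surfaces}\label{sec:torque}
Consider an oriented minimal surface with a local positive orthonormal frame
$(e_1,e_2)$, and put $N=e_1\wedge e_2$. Our Hodge star satisfies
$(*dX)(e_1)=-e_2$ and $(*dX)(e_2)=e_1$. Define two $\Lambda^2\R^n$-valued
one-forms by
\[
 \omega=X\wedge*dX,\qquad\beta=X^\perp\wedge*dX.
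\]
The bivectors $N$, $\beta(e_1)$ and $\beta(e_2)$ are mutually orthogonal, with
lengths $1$, $\xi$ and $\xi$.

\begin{lemma}\label{lem:omega}
One has
\begin{equation}\label{eq:omega}
 \omega=N\,d\rho+\beta,\qquad d\omega=0,\qquad d{*\omega}=-2N\,dA.
\end{equation}
On a boundary arc with outward conormal $\tau$ and positively oriented unit
tangent $\bt$,
\begin{equation}\label{eq:omega-boundary}
 \omega(\bt)=X\wedge\tau,\qquad\omega(\tau)=-X\wedge\bt.
\end{equation}
In particular, $\omega(\bt)=0$ along the free boundary.
\end{lemma}
\begin{proof}
Write $X=x_1e_1+x_2e_2+X^\perp$. Then $\omega(e_a)=-x_aN+\beta(e_a)$ and
$d\rho(e_a)=-x_a$, which proves the first identity. Next,
\[
 d\omega=(e_1\wedge e_1+e_2\wedge e_2+X\wedge\Delta X)\,dA=0.
\]
The third identity follows from $*\omega=-X\wedge dX$. Finally $(\tau,\bt)$ is
a positive frame, which gives \eqref{eq:omega-boundary}.
\end{proof}

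On a smooth free boundary minimal surface, $X\wedge dX$ is thus coclosed and
annihilates $\eta$. So the integral in \eqref{eq:torque} vanishes on exact
forms, and $\Tq$ is well defined.

\begin{proposition}\label{prop:green}
Let $\Sigma$ be a smooth, compact, connected, oriented free boundary minimal
surface. Let $G>0$ be its Dirichlet Green function for $-\Delta$. Then
\begin{equation}\label{eq:green}
 \|\Tq\|^2=2\int_\Sigma|X^\perp|^2\,dA
 +2\int_\Sigma\int_\Sigma G(x,y)\,|N(x)-N(y)|^2\,dA(x)\,dA(y).
\end{equation}
Moreover, $\|\Tq\|^2\leq2\int_\Sigma(|X^\perp|^2+\rho)\,dA$.
\end{proposition}
\begin{proof}
Let $U_0$ solve $\Delta U_0=-2N$ with zero boundary values, and put
\begin{equation}\label{eq:h}
 h=\omega-dU_0.
\end{equation}
By Lemma~\ref{lem:omega}, $h$ is closed and coclosed, and vanishes on vectors
tangent to $\partial\Sigma$. So the components of $*h$ lie in $\mathscr H$.
By Stokes' theorem, $*dU_0$ is $L^2$-orthogonal to all closed forms. Since
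$X\wedge dX=-{*h}-{*dU_0}$, the projection of $X\wedge dX$ to
$\mathscr H\otimes\Lambda^2\R^n$ is $-{*h}$. Therefore
\[
 \|\Tq\|^2=\int|h|^2=\int|\omega|^2-\int|dU_0|^2
 =2\int\xi^2+\int|d\rho|^2-\int|dU_0|^2.
\]
Both $\rho$ and $U_0$ vanish on the boundary, so
\[
 \int|d\rho|^2=2\int\rho=4\iint G(x,y),\qquad
 \int|dU_0|^2=2\int\ip{U_0}N=4\iint G(x,y)\ip{N(x)}{N(y)}.
\]
Since $|N|=1$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
\proofstep{1}{The inequality and its equality case.}
If $\Sigma$ is orientable, \eqref{eq:green} gives \eqref{eq:smooth}, with
equality exactly when $N$ is constant. In that case $\Sigma$ lies in a
two-plane, which contains the origin because $X=\eta$ on the boundary. The
immersion is then a covering of an equatorial disk, hence a diffeomorphism. If
$\Tq=0$, then equality is forced in \eqref{eq:smooth}.

If $\Sigma$ is not orientable, pass to the orientable double cover. The lift
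of $X\wedge dX$ is invariant under the deck transformation, and so is its
projection to $\mathscr H$. Both sides of \eqref{eq:smooth} are therefore
doubled. The inequality is strict, because the cover is not a disk.

\proofstep{2}{The constant is sharp.}
Kapouleas and Zou~\cite{KZ} constructed free boundary minimal surfaces in
$\B^3$ that converge as varifolds to the unit sphere. Along this sequence
$\int|X^\top|^2=2\int\rho\to0$ and $\int|X^\perp|^2\to4\pi$. By the last
assertion of Proposition~\ref{prop:green}, the ratio of the two sides of
\eqref{eq:smooth} tends to one.

\proofstep{3}{Torque of rank one.}
Suppose that $\Sigma$ is oriented and $N$ is not constant. For
$q\in\partial\Sigma$ put $u=\rho-\ip{U_0}{N(q)}$. Then $u$ vanishes on the
boundary and $\Delta u=-|N-N(q)|^2$. We have $\omega(\eta)=-N$ on the boundary,
so the Hopf lemma gives
\[
 0>\partial_\eta u(q)=\ip{h(\eta)}{N(q)},
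\]
with $h$ as in \eqref{eq:h}. Thus $h(\eta)$ has no zero on $\partial\Sigma$. If
$\operatorname{rank}\Tq\leq1$, then $h$ is a constant bivector times a scalar
coclosed form $h_0$. The function $h_0(\eta)$ has no zero and has integral
zero, so $\partial\Sigma$ is disconnected.
\end{proof}

\section{The torque potential of a face}\label{sec:potential}
Let $S$ be a face, with either orientation. The form $\omega$ is continuous and
closed on the disk $S$, and vanishes along the connected arc $\sigma_S$. Hence
there is a unique $U\in C^1(S;\Lambda^2\R^n)$ with
\[
 dU=\omega,\qquad U=0\quad\text{on }\sigma_S.
\]
It is smooth in the interior, where $\Delta U=-2N$. On $S\setminus\sigma_S$
define
\[
 E=\frac U\rho,\qquad W=E-N,\qquad
 F=\frac{|U|^2-\rho^2}{2\rho}=\frac\rho2\bigl(|E|^2-1\bigr).
\]
On a face of a flat cone, $U=\rho N$ and both $W$ and $F$ vanish.

\begin{proposition}\label{prop:inequality}
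In the interior of $S$,
\begin{align}
 dF&=\ip E\omega-\tfrac12\bigl(1+|E|^2\bigr)\,d\rho
    =\ip W\beta-\tfrac12|W|^2\,d\rho,\label{eq:dF}\\
 \Delta F&=\rho\,|dE|^2+|W|^2,\label{eq:LapF}\\
 \Delta F&\geq4\lambda\,|dF|.\label{eq:key}
\end{align}
\end{proposition}
\begin{proof}
\proofstep{1}{Differentiate.}
The first expression for $dF$ comes from the definition. To obtain the second,
insert $\omega=N\,d\rho+\beta$ and use $\ip N\beta=0$ and
$|W|^2=1+|E|^2-2\ip EN$. We also have
\begin{equation}\label{eq:dE}
 \rho\,dE=\omega-E\,d\rho=\beta-W\,d\rho.
\end{equation}
Taking the divergence of the first expression for $dF$ gives
\[
 \Delta F=\ip{dE}{\omega-E\,d\rho}-2\ip EN+1+|E|^2,
\]
which is \eqref{eq:LapF}.

\proofstep{2}{Compare the Laplacian with the gradient.}
At a given point choose the frame so that $\nabla\rho=te_1$, with $t\geq0$.
Write $\beta_a=\beta(e_a)$ and put $D=\beta_1-\frac t2W$. Then
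\[
 |D|^2=\xi^2-t\ip W{\beta_1}+\tfrac14t^2|W|^2.
\]
By \eqref{eq:LapF}, \eqref{eq:dE} and \eqref{eq:rho},
\begin{equation}\label{eq:squares}
 \begin{split}
 \rho\,\Delta F&=2\xi^2-2t\ip W{\beta_1}+(t^2+\rho)|W|^2\\
 &=2|D|^2+\tfrac12(1-\xi^2)|W|^2
 \ \geq\ 2\sqrt{1-\xi^2}\,|W|\,|D|.
 \end{split}
\end{equation}
The bivectors $\beta_1,\beta_2$ are orthogonal and have length $\xi$, so
$\ip W{\beta_1}^2+\ip W{\beta_2}^2\leq\xi^2|W|^2$. Hence \eqref{eq:dF} gives
\[
 |dF|^2=\Bigl(\ip W{\beta_1}-\tfrac t2|W|^2\Bigr)^2+\ip W{\beta_2}^2
 \leq|W|^2|D|^2.
\]
Since $\lambda=\sqrt{1-\xi^2}/(2\rho)$, this and \eqref{eq:squares} prove
\eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:boundary}
As $\rho\to0$ one has $F=o(\rho)$ and $dF\to0$, uniformly on $S$. The function
$\Delta F$ is integrable, and
\begin{equation}\label{eq:flux}
 \int_S\Delta F\,dA=\int_{\gamma_S}\partial_{\tau_S}F\,ds.
\end{equation}
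\end{lemma}
\begin{proof}
Let $q\in\sigma_S$, possibly a corner. Take a rectangular chart $(a,b)$ near
$q$ in which the outer arc is $\{b=0\}$ and $b\geq0$. At $q$ we have
$\partial_b\rho>0$ and $\beta=0$, so $\partial_bU=N\,\partial_b\rho$ there.
Both $U$ and $\rho$ vanish on $\{b=0\}$. Integration in $b$ shows that
$U/\rho\to N(q)$ at $q$. Thus $W$ extends continuously to $S$ and vanishes on
$\sigma_S$. It follows that $|E|\to1$, so $F=o(\rho)$, and \eqref{eq:dF} shows
that $dF$ extends continuously by zero.

Now apply Stokes' theorem to $*dF$ on an increasing sequence of interior
subdomains whose edges converge in $C^1$ to those of $S$. The boundary
integrals converge by continuity. The interior integrals converge by monotone
convergence, because $\Delta F\geq0$.
\end{proof}

\section{Rigidity from the junction curves}\label{sec:rigidity}
Let $\Sigma$ be as in Definition~\ref{def:surface}. Orient the faces
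arbitrarily, and let $U_S$, $E_S$ and $F_S$ be the quantities of
Section~\ref{sec:potential} on the face $S$. Give $\gamma_S$ the boundary
orientation, and define $\Theta_S:\gamma_S\to\R$, up to a constant, by
\[
 d\Theta_S=\frac{\ip X{\tau_S}}{1-|X|^2}\,ds.
\]
It is bounded by Lemma~\ref{lem:integrable}.

\begin{proposition}\label{prop:identity}
Every disk-type free boundary minimal $T$-surface or $Y$-surface satisfies
\begin{equation}\label{eq:identity}
 \sum_S\int_S\Delta F_S\,dA=2\sum_S\int_{\gamma_S}F_S\,d\Theta_S.
\end{equation}
\end{proposition}
\begin{proof}
Fix a junction and a unit tangent $\bt$ along it. For each of the three
incident faces, let $\epsilon_S=\pm1$ be such that $\epsilon_S\bt$ is
positively oriented on $\partial S$. By \eqref{eq:omega-boundary} and
\eqref{eq:balance},
\[
 \partial_\bt\sum_S\epsilon_SU_S=X\wedge\sum_S\tau_S=0.
\]
The junction has an endpoint on the sphere, where each $U_S$ vanishes. Hence
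\begin{equation}\label{eq:sum}
 \sum_S\epsilon_SU_S=0
\end{equation}
along the whole junction. By \eqref{eq:dF} and \eqref{eq:omega-boundary},
\[
 \partial_{\tau_S}F_S
 =-\frac1\rho\ip{\epsilon_SU_S}{X\wedge\bt}
  +\Bigl(1+\frac{F_S}\rho\Bigr)\ip X{\tau_S}.
\]
Sum over the three faces and use \eqref{eq:sum} and \eqref{eq:balance}. This
leaves
\[
 \sum_S\partial_{\tau_S}F_S=\sum_S\frac{F_S}\rho\ip X{\tau_S}.
\]
Integrating over all junctions and applying \eqref{eq:flux} proves
\eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\proofstep{1}{Extend $\Theta_S$ to the face.}
By Lemma~\ref{lem:metrics}, $|\Theta_S(x)-\Theta_S(y)|\leq2\hat d_S(x,y)$ for
$x,y\in\gamma_S$. Extend $\Theta_S$ to $S\setminus\sigma_S$ by the truncated
McShane formula
\[
 \Theta_S(x)=\min\Bigl\{\sup_{\gamma_S}\Theta_S,\
 \inf_{y\in\gamma_S}\bigl(\Theta_S(y)+2\hat d_S(x,y)\bigr)\Bigr\}.
\]
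The extension is $2$-Lipschitz for $\hat g$, so
\begin{equation}\label{eq:lipschitz}
 |d\Theta_S|\leq2\lambda\qquad\text{almost everywhere.}
\end{equation}
Near an interior point $q$ of the outer arc, $\hat g$ is comparable to the
metric of the hyperbolic half-plane. Thus $\hat d_S(x,\gamma_S)\to\infty$ as
$x\to q$. Since the boundary data are bounded, $\Theta_S$ is constant on a
nonempty open subset $O_S$ of the interior of $S$.

\proofstep{2}{Write the junction term as a Jacobian.}
Let $\chi$ be a smooth function equal to zero on $(-\infty,1]$ and to one on
$[2,\infty)$, and put $\chi_\delta=\chi(\rho/\delta)$. The function $\Theta_S$
is Lipschitz near the support of $\chi_\delta$, so Stokes' theorem gives
\[
 \int_{\gamma_S}\chi_\delta F_S\,d\Theta_S
 =\int_S\chi_\delta\,dF_S\wedge d\Theta_S
  +\int_SF_S\,d\chi_\delta\wedge d\Theta_S.
\]
The last integrand is supported in $\{\delta\leq\rho\leq2\delta\}$, which has
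area $O(\delta)$. There $F_S=o(\delta)$, while $|d\chi_\delta|$ and
$|d\Theta_S|$ are $O(1/\delta)$. So the last integral tends to zero with
$\delta$. By \eqref{eq:key} and \eqref{eq:lipschitz},
\[
 2\,|dF_S|\,|d\Theta_S|\leq4\lambda|dF_S|\leq\Delta F_S,
\]
and the right side is integrable. Dominated convergence now yields
\begin{equation}\label{eq:absorb}
 2\int_{\gamma_S}F_S\,d\Theta_S=2\int_SdF_S\wedge d\Theta_S
 \leq\int_{S\setminus O_S}\Delta F_S\,dA.
\end{equation}

\proofstep{3}{Show that the faces are planar.}
Combining \eqref{eq:absorb} with \eqref{eq:identity}, we obtain
$\sum_S\int_{O_S}\Delta F_S\,dA\leq0$. By \eqref{eq:LapF}, $W=0$ and $dE=0$ on
each $O_S$. Hence $N$ is locally constant there, and \eqref{eq:dE} gives
$\beta=0$, that is, $X^\perp=0$. An open subset of $S$ therefore lies in a
linear two-plane. The coordinate functions are harmonic, so by unique
continuation all of $S$ lies in that plane. Lemma~\ref{lem:planar} completes
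the proof.
\end{proof}

\begin{remark}
The proof uses (i) and (ii) only through \eqref{eq:condition}. That inequality
is trivially true on the cones, so it characterizes them. Moreover, up to the
appeal to Lemma~\ref{lem:planar}, the number of faces at a junction plays no
role. Under \eqref{eq:condition}, all faces are planar in any balanced
configuration of finitely many faces in which every junction reaches the
sphere.
\end{remark}

\begin{remark}\label{rem:catenoid}
In the presence of junctions, vanishing torque alone does not imply flatness.
Let $\sinh t_0=1/\sqrt3$, let $t_1>t_0$ solve $(t_1-t_0)\tanh t_1=1$, and put
$a^{-2}=\cosh^2t_1+(t_1-t_0)^2$. Rotate the two curves
\[
 t\longmapsto a\bigl(\cosh t,\,0,\,\pm(t-t_0)\bigr),\qquad t_0\leq t\leq t_1,
\]
about the third axis, and span their common circle by a flat disk. The result
is a free boundary piece of the $Y$-catenoid; compare~\cite{BM}. It is
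contractible. The two annuli have potentials vanishing on their outer circles,
and the constant in the potential of the disk can be chosen so that
\eqref{eq:sum} holds. Then \eqref{eq:identity} is valid, with both sides
positive. This surface is not of disk type, and its flat face is a completely
closed pocket. To remove the hypothesis of Theorem~\ref{thm:main} one would
have to distinguish it from a pocket that is joined to the outer arc through a
narrow channel.
\end{remark}

\section{Explicit criteria}\label{sec:explicit}
\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
\proofstep{1}{Condition \textup{(a)} implies \textup{(i)}.}
Let $v$ be the fixed unit vector. The signed Klein distance to the hyperplane
$v^\perp$ is
\[
 \phi(x)=\arsinh\frac{\ip xv}{\sqrt{1-|x|^2}}.
\]
Along the path write $X=t\,\bt+P$ with $P\perp\bt$, so that
$|P|=|X\wedge\bt|$ is the distance from the origin to the tangent line.
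Differentiation gives
\[
 (1-|X|^2)\,d\phi(\bt)
 =\frac{(1-|P|^2)\ip\bt v+t\ip Pv}{\sqrt{1-|X|^2+\ip Xv^2}}.
\]
Write $|P|=\sin\psi'$ and $\ip\bt v=\cos\theta'$, with $0\leq\psi'\leq\psi$ and
$0\leq\theta'\leq\theta$. Then $|t|\leq\cos\psi'$ and
$|\ip Pv|\leq\sin\psi'\sin\theta'$. The numerator is therefore at least
\[
 \cos\psi'\cos(\theta'+\psi')\geq\cos\psi'\cos(\theta+\psi)
 \geq\tfrac12\cos\psi'\tan\psi\geq\tfrac12|P|.
\]
The denominator is at most one. So
$|X\wedge\bt|/(1-|X|^2)\leq2\,d\phi(\bt)$. Since $\phi$ is $1$-Lipschitz for
$d_K$, integration gives (i).

\proofstep{2}{Locate the tangent lines.}
Suppose that a junction, oriented toward an endpoint $q$ on the sphere, has
tangents within an angle $\delta\leq\pi/4$ of a unit vector $v$. Write
$X=zv+X'$ with $X'\perp v$. Since $q$ is the final unit tangent, it makes an
angle $\delta'\leq\delta$ with $v$. Integrating from $q$ gives
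\begin{equation}\label{eq:cone}
 |X'|\leq\sin\delta'+(\cos\delta'-z)\tan\delta\leq2\sin\delta-z\tan\delta.
\end{equation}
It follows that
\begin{equation}\label{eq:impact}
 |X\wedge\bt|\leq|z|\sin\delta+|X'|\leq2\sin\delta+2\max\{-z,0\}\tan\delta.
\end{equation}

\proofstep{3}{Conditions \textup{(b)} and \textup{(c)} imply \textup{(a)}.}
In case (b), apply \eqref{eq:impact} with whichever orientation makes
$z\geq0$. This gives $|X\wedge\bt|\leq2\sin18^\circ<\sin40^\circ$. Condition
(a) holds because $\tan40^\circ<1<2\cos58^\circ$.

In case (c), $\sin\delta<\tan\delta<0.16$. We have $\sum_i\ip p{v_i}=0$ and
$\sum_i\ip p{v_i}^2\leq\frac43|p|^2$. Squaring \eqref{eq:cone} at the vertex
and summing over the four junctions gives
\[
 \tfrac83|p|^2\leq16\sin^2\delta+\tfrac43|p|^2\tan^2\delta,
\]
so $|p|<0.4$. The coordinate $z$ increases along each junction, and hence
$z>-0.4$. By \eqref{eq:impact}, $|X\wedge\bt|<0.448<\sin27^\circ$. The vectors
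$v_i$ and $-v_j$ make the angle $\arccos\sqrt{2/3}<36^\circ$ with $v_i-v_j$.
So the path $I_j\cup I_i$ satisfies (a) with $\theta=45^\circ$ and
$\psi=27^\circ$, since $\tan27^\circ<0.51<2\cos72^\circ$.
\end{proof}

\section{The area gap}\label{sec:gap}
By \eqref{eq:balance} and the free boundary condition, every Lipschitz vector
field $V$ on $\R^n$ satisfies
\begin{equation}\label{eq:variation}
 \sum_S\int_S\dv_SV\,dA=\int_\sigma\ip VX\,ds,
\end{equation}
where $\sigma$ is the union of the outer arcs. Thus $\Sigma$ is a stationary
integral varifold in $\B^n$, and the length of $\sigma$ is twice the area
$\mathscr A$. The density $\theta_\Sigma$ is at least $3/2$ on the junctions,
and at least $3\vartheta/\pi$ at a tetrahedral vertex. Note that
$3/2<3\vartheta/\pi<2$.

\subsection{Monotonicity and regularity}
For $y\ne0$ put $y^*=y/|y|^2$ and $s^*=s/|y|$. Let $A(y,s)$ be the area of
$\Sigma$ in the ball $B_s(y)$, and set
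\[
 m(y,s)=\frac{A(y,s)}{s^2}+\frac{A(y^*,s^*)}{(s^*)^2}
 +\frac12\int_\sigma\Bigl(1-\frac{|X-y|^2}{s^2}\Bigr)_+ .
\]
Starred terms are omitted when $y=0$. The following is a form of the
monotonicity formula of Volkmann~\cite{Volkmann}; compare
Brendle~\cite{Brendle}.

\begin{lemma}\label{lem:monotone}
For $y\in\B^n$ and $s>0$,
\[
 m(y,s)=\mathscr A-\int_{|X-y|>s}\frac{|(X-y)^\perp|^2}{|X-y|^4}\,dA
 -\int_{|X-y^*|>s^*}\frac{|(X-y^*)^\perp|^2}{|X-y^*|^4}\,dA.
\]
In particular, $m(y,s)$ increases from $\pi\theta_\Sigma(y)$ to $\mathscr A$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:variation} to
\[
 V(x)=\frac{x-y}{\max\{|x-y|,s\}^2}+\frac{x-y^*}{\max\{|x-y^*|,s^*\}^2}.
\]
The tangential divergence of the first term is $2/s^2$ inside $B_s(y)$ and
$2|(x-y)^\perp|^2/|x-y|^4$ outside, and similarly for the second. On the sphere
$|x-y^*|=|x-y|/|y|$, which gives $\ip Vx=\min\{1,|x-y|^2/s^2\}$.
\end{proof}

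We use Allard's compactness theorem for integral varifolds and the upper
semicontinuity of density~\cite{Allard}, together with two further results.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
 \item A stationary integral one-varifold in a sphere is a finite geodesic
       network with integer multiplicities~\cite{AA}. Hence a two-dimensional
       stationary integral cone of density less than two has multiplicity one,
       and away from its vertex it is singular only along rays where three
       sectors meet at $120^\circ$.
 \item Suppose that stationary integral two-varifolds in a ball converge to
       three half-planes of multiplicity one meeting at $120^\circ$. Then, in a
       smaller ball centered on the axis, they eventually consist of three
       sheets of multiplicity one meeting along a single curve, and these
       curves converge in $C^1$ to the axis. This is Simon's
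       theorem~\cite{Simon}; see also~\cite{CES}.
\end{enumerate}

\begin{lemma}\label{lem:split}
Let $\Sigma_k$ be a sequence of surfaces as in Definition~\ref{def:surface}.
Let $y_k\in\B^n$ converge to $y\ne0$, and put $d_k=1-|y_k|$. Suppose that, for
some $\theta>0$,
\[
 \theta_{\Sigma_k}(y_k)\geq\theta,\qquad
 \limsup_{k\to\infty}m_k(y_k,3d_k)\leq\pi\theta.
\]
Then $2\theta$ is an integer. If $\theta=3/2$ and the $y_k$ are junction
points, then the tangent directions of the junctions at $y_k$ converge to
$\R y$.
\end{lemma}
\begin{proof}
We have $d_k\leq|y_k^*-y_k|\leq2d_k/|y_k|$, so $B_{d_k}(y_k)$ lies in the ball
of radius $3d_k/|y_k|$ about $y_k^*$. Subtracting the identities of
Lemma~\ref{lem:monotone} for $s=3d_k$ and for $s\downarrow0$ gives
\[
 \int_{B_{d_k}(y_k)}\bigl(|(X-y_k)^\perp|^2+|(X-y_k^*)^\perp|^2\bigr)\,dA
 =o(d_k^4).
\]
A subsequence of $(\Sigma_k-y_k)/d_k$ converges in $\B^n$ to a stationary
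integral varifold. All its area ratios at the origin equal $\theta$, so it is a
cone. By the last display, $y$ is tangent to it almost everywhere, so it is
invariant under translation along $y$. It is thus a union of $2\theta$
half-planes, counted with multiplicity. When $\theta=3/2$ there are three, they
meet at $120^\circ$ by stationarity, and (R2) applies.
\end{proof}

\subsection{Verification of the chord-arc inequality}
\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $\theta_0=3\vartheta/\pi$ for $T$-surfaces and $\theta_0=3/2$ for
$Y$-surfaces. Lemma~\ref{lem:monotone} gives $\mathscr A\geq\pi\theta_0$. By
Theorem~\ref{thm:main}, it suffices to show that if
$\mathscr A(\Sigma_k)\to\pi\theta_0$, then $\Sigma_k$ satisfies (i) for large
$k$. We pass to subsequences freely. We may assume that
$\mathscr A(\Sigma_k)<2\pi$, so that all densities are less than two.

\proofstep{1}{Find the center.}
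In the $T$ case let $p_k$ be the vertex. Since $2\theta_0$ is not an integer,
Lemma~\ref{lem:split} gives $p_k\to0$. In the $Y$ case let $p_k$ be a point of
the junction closest to the origin. The tangent there is perpendicular to
$p_k$, so Lemma~\ref{lem:split} again gives $p_k\to0$. In both cases a junction
path consists of two branches running from $p_k$ to the sphere.

For $s<1-|p_k|$, the ratio $A_k(p_k,s)/s^2$ lies between $\pi\theta_0$ and
$\mathscr A(\Sigma_k)$. Hence for any $s_k\in(0,1]$, a subsequence of
$(\Sigma_k-p_k)/s_k$ converges, in the open ball of radius $\lim1/s_k$, to a
stationary integral cone of density $\theta_0$. Such a cone is described by
(R1).

\proofstep{2}{The branches are almost radial.}
We claim that the angle between the tangent line at a junction point
$x_k\in\B^n\setminus\{p_k\}$ and the vector $x_k-p_k$ tends to zero, for every
choice of $x_k$. Let $x_k\to q$. If $|q|<1$, rescale with $s_k=|x_k-p_k|$. The
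rescaled points converge to a point of the limit cone at distance one from its
vertex and of density at least $3/2$. This point lies on a triple ray, and the
claim follows from (R2).

Suppose that $|q|=1$, and let $C$ be the limit cone for $s_k=1$. Its mass in
$\B^n$ is $\pi\theta_0=\lim\mathscr A(\Sigma_k)$, so no area concentrates on
the sphere. For fixed small $s$, the sum of the first two terms of
$m_k(x_k,s)$ therefore has upper limit at most
\[
 2s^{-2}\operatorname{Area}\bigl(C\cap\B^n\cap\overline{B_s(q)}\bigr).
\]
As $s\to0$ this tends to $\pi\theta_C(q)\leq3\pi/2$. To bound the third term,
apply \eqref{eq:variation} to $V=\chi x$, where $\chi\geq0$ is a cutoff equal
to one on $B_s(x_k)$ and supported in $B_{2s}(x_k)$. Since
$A_k(x_k,2s)\leq8\pi s^2$, the length of $\sigma$ in $B_s(x_k)$ is $O(s)$,
uniformly in $k$. By monotonicity,
$\limsup m_k(x_k,3(1-|x_k|))\leq3\pi/2$. Lemma~\ref{lem:split} now proves the
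claim.

Put $u=|X-p_k|$ and $v=(X-p_k)/u$, and orient each branch outward. By
continuity along the branch, the claim says that $|\bt-v|=o(1)$, uniformly.
Consequently
\begin{equation}\label{eq:radial}
 |X\wedge\bt|=o(1),\qquad |dv|\leq o(1)\,\frac{du}u.
\end{equation}

\proofstep{3}{Distinct branches stay apart.}
There is $\kappa>0$ such that, for large $k$, two points on distinct branches
with the same value $u\leq2/3$ subtend an angle at least $2\kappa$ at $p_k$.
Otherwise, after rescaling by $u$, two such points converge to one point of a
triple ray. By (R2) they lie on a single curve along which $u$ is strictly
monotone. So they have the same image, and the density there is at least three,
a contradiction.

\proofstep{4}{Compare Klein length with Klein distance.}
Put $R=d_K(p_k,X)$. Since $|X\wedge v|\leq|p_k|$, formula \eqref{eq:klein}
gives
\[
 |v|_K=\frac{1+o(1)}{1-|X|^2},\qquad|\bt-v|_K\leq\frac{o(1)}{1-|X|^2}.
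\]
The vector $v$ is tangent to the Klein geodesic from $p_k$. So for large $k$
the Klein length element of a branch is at most $2\,dR$. An arc contained in
one branch thus has Klein length at most twice the Klein distance between its
endpoints.

Now take an arc with endpoints $x,x'$ on distinct branches, with corresponding
values $R\geq R'$. Its Klein length is at most $4R$. If $R'\leq R/2$, then
$d_K(x,x')\geq R/2$. Suppose that $R'>R/2$. The formula for $d_K$ gives
$\tanh R=(1+o(1))u$, uniformly, so $u/3\leq u'\leq2u$. Compare $x$ and $x'$
with the points of their branches at distance $u/2$ from $p_k$. By
\eqref{eq:radial} and Step~3, the Klein angle between $x$ and $x'$ at $p_k$ is
at least $\kappa$ for large $k$. The hyperbolic law of cosines yields
\[
 \sinh\frac{d_K(x,x')}2\geq\sin\frac\kappa2\,\sinh R'
 \geq\sinh\Bigl(R'\sin\frac\kappa2\Bigr),
\]
and therefore $d_K(x,x')\geq R\sin(\kappa/2)$.

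In all cases the Klein length of a subarc of a junction path is at most a fixed
multiple of the Klein distance between its endpoints. By \eqref{eq:klein} and
\eqref{eq:radial}, the left side of (i) is $o(1)$ times this length. Hence (i)
holds on all subarcs when $k$ is large.
\end{proof}

\end{document}
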